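\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M_{g,n}^{ct}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\GKb}{\overline{\mathrm{GK}}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sCb}{\overline{\mathsf C}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\dloop}{\partial_{loop}}
\newcommand{\dedge}{\partial_{edge}}
\newcommand{\alt}{\mathrm{alt}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

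\title[Elliptic tails and low-weight cohomology of $\Mct$]
{Elliptic tails and the low-weight compactly supported cohomology of $\Mct$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bradford's description of the compactly supported
cohomology of $\Mct$ in weights zero and two. In weight two, the decomposition
comes from a single chain map, which attaches a varying elliptic tail, and is
therefore canonical. We also reprove the linear independence of the pinched odd
wheel classes, without using $\mathcal A_g$ or $K$-theory, by letting graph
cocycles act on them as partial derivatives.
\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, let $\Mct\subseteq\Mb_{g,n}$ be the open substack of stable
curves all of whose nodes are separating. Its compactly supported rational
cohomology carries Deligne's weight filtration. The weight $k$ graded piece is
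computed by the \emph{bridgeless Getzler--Kapranov complex} $\GK^{bl,k}_{g,n}$,
whose generators are stable graphs without bridges, decorated by cohomology
classes of total degree $k$. The \emph{reduced complex} $\GKb^{bl,k}_{g,n}$ is its
quotient by the graphs having a vertex of positive genus and by their
coboundaries.

Bradford \cite{Bra26} determined what is lost in passing to the reduced complex
when $k=0$ and $k=2$. The purpose of this paper is to give a simpler proof of her
answer, and of her theorem on wheel classes in weight zero.

\subsection{Graph complexes in low weight}

The first two statements are the main results
\cite[Theorems~1.1 and~1.2]{Bra26}. In weight zero, nothing is lost.

\begin{theorem}\label{thm:zero}
If $2g-2+n>0$, the quotient map induces an isomorphism
$$
W_0H_c^\bullet(\Mct)\cong H^\bullet\bigl(\GKb^{bl,0}_{g,n}\bigr).
$$
\end{theorem}

In weight two, there is one additional summand.

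\begin{theorem}\label{thm:two}
Suppose $g\geq1$ and $2g+n>3$. For all $k$, there is a canonical,
$\Sy_n$-equivariant isomorphism
$$
\gr_2^WH_c^k(\Mct)\cong
W_0H_c^{k-2}(\M^{ct}_{g-1,n+1})\oplus H^k\bigl(\GKb^{bl,2}_{g,n}\bigr).
$$
In particular, the first summand embeds canonically in the left hand side.
\end{theorem}

This is slightly stronger than the statement in \cite{Bra26}, where the splitting
depends on choices. The proof there introduces a subcomplex of graphs decorated by
$\delta_{irr}$ and identifies it with a weight zero complex. It then studies a
spectral sequence with two rows, and kills the differential $d_2$ by correcting
representatives. The correction uses a retraction built from the pullback formulas
for boundary divisors; see \cite[Lemmas~5.2, 5.5 and~5.6, Theorem~5.7, and
Proposition~5.8]{Bra26}.

We replace these steps by one map. We work with the dual complexes, whose
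differential contracts edges and pushes forward homology classes. The gluing
morphism
$$
\Mb_{g-1,n+1}\times\Mb_{1,1}\longrightarrow\Mb_{g,n}
$$
then gives a map from weight zero to weight two. It is a chain map because gluing
is associative. Together with the inclusion of the reduced complex, it is a
quasi-isomorphism, and this can be checked one vertex at a time.

The reduction to a single vertex is the method of Payne and Willwacher
\cite[\S4]{PW24}, which Bradford also follows. In particular, our proof of
Theorem~\ref{thm:zero} is essentially hers. In weight two, both proofs use the
single-vertex calculation \cite[Proposition~4.2]{PW24}. For completeness, we derive
the part that we need from the known description of $H^2(\Mb_{g,n})$.

\subsection{Polynomial family of wheel classes}

Let $W_h$ be the wheel with $h$ spokes, and let $\mu=(h_1,\ldots,h_r)$ be a
partition of $g$ into odd parts $h_i\geq3$. Start with the disjoint union of
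$W_{h_1},\ldots,W_{h_r}$, and identify pairs of vertices lying in different
components, one pair at a time, until one component remains. The result is a
\emph{pinched wheel graph of type $\mu$}. The following is
\cite[Theorem~1.6]{Bra26}.

\begin{theorem}\label{thm:wheels}
The pinched wheel graphs of type $\mu$ all represent one class
$[W_\mu]\in(W_0H_c^{2g}(\M_g^{ct}))^\vee$. The linear map
$$
\Phi\colon\QQ[W_3,W_5,W_7,\ldots]\longrightarrow
\QQ\oplus\bigoplus_{g\geq2}\bigl(W_0H_c^{2g}(\M_g^{ct})\bigr)^\vee
$$
given by $1\mapsto1$ and $W_{h_1}\cdots W_{h_r}\mapsto[W_\mu]$ is injective.
\end{theorem}

The first assertion is elementary, and we reproduce Bradford's argument for it. Her
proof of injectivity passes through the $K$-theory of graphs and the Quillen
spectral sequence, and ends with \cite[Theorem~7.4]{BCGP24}. We use only that a
single odd wheel is nonzero in graph homology. A cocycle detecting $W_h$ acts on
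bridgeless graphs by contracting subgraphs, and on wheel monomials this action is
$\partial/\partial W_h$. Hence $\ker\Phi$ is closed under differentiation, which
forces it to vanish.

Subgraph contraction is the coproduct of Connes and Kreimer \cite{CK00}. It is
applied to graph complexes in \cite[\S5]{BCGP24} and \cite{PaW26}, and our
differentiation argument is a form of the classical proof that independent even
primitives of a commutative Hopf algebra are algebraically independent. For other
results on the bridgeless complex, see \cite{Wil25}.

The comparisons with $\M_g$ and $\mathcal A_g$ in
\cite[Theorems~1.5, 1.7 and~6.9]{Bra26} are not treated here. No result of
\cite{Bra26} is used in our proofs.

\section{Background and setup}

\subsection{Conventions}
All coefficients are rational. For a finite group action we identify invariants
with coinvariants; this functor is exact. For a stable graph $\Gamma$, we write
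$g_v$ for the genus of a vertex $v$ and $S_v$ for its set of half-edges, including
legs. We put $\Mb_\Gamma=\prod_v\Mb_{g_v,S_v}$. An \emph{orientation} of $\Gamma$ is
a wedge product of its edges in some order, so it spans the line $\det E(\Gamma)$.
A \emph{bridge} is an edge whose removal increases the number of connected
components. We use that $H^1(\Mb_{g,n})=0$ for all $g$ and $n$
\cite[Theorem~2.1]{AC98}.

\subsection{Deligne's weight spectral sequence}
Let $D$ be a normal crossings divisor in a smooth proper Deligne--Mumford stack
$\overline X$. Let $\widetilde D^{(p)}$ parametrize a point of $\overline X$
together with a set of $p$ local branches of $D$ through it. Then
$\gr_k^WH_c^{p+k}(\overline X\setminus D)$ is the $p$-th cohomology group of the
complex formed by the groups $H^k(\widetilde D^{(p)})$, twisted by the sign of
permutations of the branches, with the alternating sum of pullbacks as
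differential. See \cite[\S3.2]{Del71} and \cite[\S2.3]{PW24}.

Take $D=\Mb_{g,n}\setminus\Mct$. Its branches through a curve correspond to the
nonseparating nodes. A curve with $p$ chosen nodes is a point of
$[\Mb_\Gamma/\Aut\Gamma]$, where $\Gamma$ is obtained from the dual graph by
contracting the edges that were not chosen. Contracting an edge does not change
whether another edge is a bridge. Thus $\widetilde D^{(p)}$ is the disjoint union of
the stacks $[\Mb_\Gamma/\Aut\Gamma]$ over bridgeless $\Gamma$ with $p$ edges, and
the complex above is $\GK^{bl,k}_{g,n}$; compare \cite[\S\S2--3]{Bra26} and
\cite{BW26}.

\subsection{The dual Getzler--Kapranov complex}
The linear dual of $\GK^{bl,k}_{g,n}$ is
$$
\sC^k_{g,n}=\bigoplus_{\Gamma}
\bigl(H_k(\Mb_\Gamma)\otimes\det E(\Gamma)\bigr)_{\Aut\Gamma}.
$$
The sum is over bridgeless stable graphs of genus $g$ with $n$ legs, and the
summand of $\Gamma$ has degree $k+|E(\Gamma)|$. The differential is
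$$
\partial(\Gamma,x,o)=\sum_{e\in E(\Gamma)}(\Gamma/e,\ \xi_{e*}x,\ o_e),
\qquad o=e\wedge o_e,
$$
where $\xi_e\colon\Mb_\Gamma\to\Mb_{\Gamma/e}$ glues the node $e$. Therefore
\begin{equation}\label{eq:dual}
H_j(\sC^k_{g,n})=\bigl(\gr_k^WH_c^j(\Mct)\bigr)^\vee .
\end{equation}

Write $\partial=\dloop+\dedge$ according to whether $e$ is a loop, and put
$s(\Gamma)=\sum_vg_v$. The operator $\dloop$ raises $s$ by one and preserves the
number of vertices. The operator $\dedge$ preserves $s$ and lowers the number of
vertices by one.

By definition, the dual of $\GKb^{bl,k}_{g,n}$ is the subcomplex of chains $x$ such
that both $x$ and $\partial x$ are supported on graphs with $s=0$. This is
\begin{equation}\label{eq:reduced}
\sCb^k_{g,n}=\{x\in\sC^k_{g,n}\ :\ s=0,\ \dloop x=0\}
=H(\sC^k_{g,n},\dloop)_{s=0}.
\end{equation}

The filtration by the number of vertices is finite, and its associated graded
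differential is $\dloop$. This gives the following criterion.
\begin{itemize}
\item[$(*)$] A chain map between these complexes, or direct sums of them, that
preserves the number of vertices and is a quasi-isomorphism for $\dloop$ is a
quasi-isomorphism for $\partial$.
\end{itemize}

\subsection{The single-vertex complex}
For a finite set $S$, let $S[h]=S\sqcup\{t_1,t_1',\ldots,t_h,t_h'\}$. The group
$\Sy_2\wr\Sy_h$ acts on the $h$ new pairs of markings. Call an element \emph{odd}
if it induces an odd permutation of the pairs, and write $X^{\alt}$ for the
coinvariants of a representation $X$ twisted by this sign. Following
\cite[\S4.1]{PW24}, let $V^k_{g,S}$ be the cochain complex with terms
$$
H^k\bigl(\Mb_{g-h,S[h]}\bigr)^{\alt},\qquad 0\leq h\leq g,
$$
and with differential induced by pullback along the self-gluing maps $\xi$. Its
dual $U^k_{g,S}$ is the part of $(\sC^k_{g,S},\dloop)$ spanned by graphs with one
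vertex. The term with $h$ loops has $s=g-h$.

Contracting all loops of a graph gives its \emph{loopless core}, which $\dloop$
preserves. For a fixed core, $\dloop$ acts separately at each vertex. The K\"unneth
formula now gives
\begin{equation}\label{eq:kunneth}
H(\sC^k_{g,n},\dloop)=\bigoplus_{\Gamma\text{ loopless}}
\Bigl(\ \bigoplus_{\sum k_v=k}\ \bigotimes_{v}H(U^{k_v}_{g_v,S_v})
\otimes\det E(\Gamma)\Bigr)_{\Aut\Gamma},
\end{equation}
compatibly with the gradings by $s$.

\section{Weight zero compactly supported cohomology of $\Mct$}

An odd element acts trivially on $H^0$, so the terms of $V^0_{g,S}$ with $h\geq2$
vanish. Hence $V^0_{g,S}$ is the complex
\begin{equation}\label{eq:L}
L_g=\begin{cases}\QQ&\text{if }g=0,\\
\bigl(\QQ\xrightarrow{\ \sim\ }\QQ\bigr)&\text{if }g\geq1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By \eqref{eq:kunneth} and \eqref{eq:L},
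\begin{equation}\label{eq:zero}
H(\sC^0_{g,n},\dloop)=\bigoplus_{\substack{\Gamma\text{ loopless}\\ s(\Gamma)=0}}
\bigl(\det E(\Gamma)\bigr)_{\Aut\Gamma}.
\end{equation}
This is concentrated in $s=0$, so it equals $\sCb^0_{g,n}$ by \eqref{eq:reduced}.
By $(*)$, the inclusion $\sCb^0_{g,n}\subseteq\sC^0_{g,n}$ is a quasi-isomorphism.
Now dualize.
\end{proof}

\section{Weight two compactly supported cohomology of $\Mct$}

We need the following part of \cite[Proposition~4.2]{PW24}, in which $\lambda$ is
the first Chern class of the Hodge bundle. A proof is given in
Subsection~\ref{subsec:local}.

\begin{proposition}\label{prop:local}
The complex $V^2_{g,S}$ is acyclic for $g\geq2$. For $g=1$, the kernel of
$\xi^*\colon H^2(\Mb_{1,S})\to H^2(\Mb_{0,S[1]})$ is the line $\QQ\lambda$.
\end{proposition}

Dually, the homology of $U^2_{g,S}$ in degrees $s\geq1$ vanishes unless $g=1$. In
that case it is a line, spanned by any class in $H_2(\Mb_{1,S})$ on which $\lambda$
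is nonzero.

\subsection{The elliptic tail map}
Assume $g\geq1$ and $2g+n>3$, so that $(g-1,n+1)$ is stable. Given a graph $\Gamma$
of type $(g-1,n+1)$, form $\Gamma^+$ by erasing the leg $n+1$ and adding one to the
genus of the vertex that carried it. This is a stable graph of type $(g,n)$ with
the same edges and the same bridges. Attaching a genus one curve at the marking
$n+1$ defines a morphism $\Mb_\Gamma\times\Mb_{1,1}\to\Mb_{\Gamma^+}$. Let
$$
T_\Gamma\in H_2(\Mb_{\Gamma^+})
$$
be the pushforward of $[\mathrm{pt}]\times[\Mb_{1,1}]$. Since $\Mb_\Gamma$ is
connected, the choice of point does not matter. Define
$$
\epsilon\colon\sC^0_{g-1,n+1}\longrightarrow\sC^2_{g,n},\qquad
(\Gamma,[\mathrm{pt}],o)\longmapsto(\Gamma^+,T_\Gamma,o).
$$

For every edge $e$ we have $\Gamma^+/e=(\Gamma/e)^+$. Gluing the node $e$ commutes
with attaching the tail, so $\xi_{e*}T_\Gamma=T_{\Gamma/e}$. Thus $\epsilon$ is a
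chain map. It raises the degree by two, raises $s$ by one, and preserves the number
of vertices.

\subsection{The weight two reduction}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:dual}, it suffices to show that
$$
(\epsilon,\mathrm{incl})\colon\ \sC^0_{g-1,n+1}\oplus\sCb^2_{g,n}
\longrightarrow\sC^2_{g,n}
$$
is a quasi-isomorphism, with the first summand placed two degrees higher. This map
is $\Sy_n$-equivariant and involves no choices. By $(*)$, we may use the
differential $\dloop$. The second summand is the homology of the target in $s=0$,
by \eqref{eq:reduced}. It remains to show that $\epsilon$ maps
$H(\sC^0_{g-1,n+1},\dloop)$ isomorphically onto the homology in $s\geq1$.

Apply \eqref{eq:kunneth} with $k=2$. Since $H^1$ vanishes, one vertex $w$ has
$k_w=2$ and all others have $k_v=0$. By \eqref{eq:L}, a core contributes only if
the other vertices have genus zero. By Proposition~\ref{prop:local}, it then
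contributes in $s\geq1$ only if $g_w=1$, and the factor at $w$ is a line detected
by $\lambda$.

In such a core, $w$ has at least two half-edges. Indeed, a sole half-edge at $w$
cannot belong to an edge, as there are no bridges. Nor can it be a leg, as
$(g,n)\neq(1,1)$. So $w$ stays stable if we give it genus zero and a new leg $n+1$.
The contributing cores are therefore exactly the graphs $\Gamma^+$, where $\Gamma$
runs over the graphs in \eqref{eq:zero} of type $(g-1,n+1)$, and
$\Aut\Gamma^+=\Aut\Gamma$. Finally, $\lambda$ has degree
$\int_{\Mb_{1,1}}\lambda=1/24$ on $T_\Gamma$, so the invariant class $T_\Gamma$
spans the line at $w$. Thus $\epsilon$ is an isomorphism summand by summand.
\end{proof}

\begin{remark}
The functional in \cite[Lemma~5.6]{Bra26}, defined there by its values on a basis
of $H^2(\Mb_{1,S})$, is twice the degree on an elliptic tail family. Bradford uses
it on loopless graphs with a single genus one vertex. Its geometric description is
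what gives a chain map on the whole complex, with nothing to compute.
\end{remark}

\subsection{The weight two single-vertex complex}\label{subsec:local}
We first recall the presentation of $H^2(\Mb_{g,S})$. A \emph{splitting} of $(g,S)$
is an unordered pair $\{(a,A),(b,B)\}$ with $a+b=g$ and $A\sqcup B=S$, where
neither side is $(0,\emptyset)$. Let $F_{g,S}$ have a basis consisting of symbols
$\lambda$, $\kappa_1$, and one symbol $\delta_{a,A}=\delta_{b,B}$ for each
splitting. Map $F_{g,S}$ to $H^2(\Mb_{g,S})$ by sending $\lambda$ and $\kappa_1$ to
the classes so named, $\delta_{0,\{i\}}$ to $-\psi_i$, and every other
$\delta_{a,A}$ to the pushforward of the fundamental class under its gluing map.

The following facts are \cite[Theorem~2.2]{AC98}, with $\delta_{irr}$ eliminated by
Mumford's formula $\kappa_1=12\lambda-\delta+\psi$ \cite[XIII.7]{ACG11}, and with
genus zero in the form of \cite[Lemma~3.4]{PW24}. The map is surjective, and its
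kernel $R_{g,S}$ is as follows, as a representation of the symmetric group of $S$.
\begin{enumerate}
\item If $g\geq3$, it is zero. If $g=2$, it is the trivial representation $\QQ$.
\item If $g=1$, the classes $\lambda$ and $\delta_{0,A}$ with $|A|\geq2$ form a
basis of $H^2$. So $R_{1,S}\cong\QQ\oplus\QQ^S$, with one relation for $\kappa_1$
and one for each $\psi_i$.
\item If $g=0$, the $\delta_{0,A}$ span $H^2$, and the relations among them are
spanned by the sums $r_{ij}=\sum_{i\in A,\,j\notin A}\delta_{0,A}$. So $R_{0,S}$ is
a quotient of $\QQ^2\oplus\QQ^{\binom S2}$.
\end{enumerate}
By \cite[Lemma~3.2]{AC98}, the pullback $\xi^*$ lifts to the map
$F_{g,S}\to F_{g-1,S\sqcup\{t,t'\}}$ that fixes $\lambda$ and $\kappa_1$ and sends
$\delta_{a,A}$ to $\delta_{a,A}+\delta_{a-1,A\cup\{t,t'\}}$. Terms with a side of
negative genus are omitted. Lastly, $\xi^*$ is injective on $H^2(\Mb_{g,S})$ when
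$g\geq2$ \cite[Theorem~2.10]{AC98}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $g\geq2$ and $n=|S|$. Set $F^h=F_{g-h,S[h]}^{\alt}$ and
$R^h=R_{g-h,S[h]}^{\alt}$. We have an exact sequence of complexes
$$
0\longrightarrow R^\bullet\longrightarrow F^\bullet\longrightarrow V^2_{g,S}
\longrightarrow0.
$$
A basis element that is fixed by an odd element vanishes in these complexes.

The complex $F^\bullet$ is acyclic. The symbols $\lambda$ and $\kappa_1$ each span
a copy of $L_g$. For the remaining symbols we may order the two sides, since taking
$\Sy_2$-coinvariants is exact. Suppose a splitting separates $c$ of the pairs
$\{t_i,t_i'\}$. If $c\geq2$, it is fixed by an odd element, so we may take
$c\leq1$. Let $a'$ be the genus of the first side plus the number of pairs that it
contains, and define $b'$ likewise. The differential preserves $c$, $a'$, $b'$ and
the partition of $S$. Each nonzero summand obtained by fixing these data is a shift
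of $L_{a'}\otimes L_{b'}$. It is acyclic because $a'+b'=g-c\geq1$.

It remains to show that $R^\bullet$ is acyclic. The permutation representations in
(1)--(3) have bases indexed by subsets of $S[h]$ with at most two elements. Such a
subset is fixed by an odd element exactly when it misses two of the pairs or meets
two of them. So $R^h=0$ for $h\geq3$. For $h=2$, the surviving orbits are those of
$\{t_1\}$, $\{t_1,t_1'\}$, and $\{i,t_1\}$ with $i\in S$. Counting orbits gives
$$
(\dim R^0,\dim R^1,\dim R^2)=
\begin{cases}
(1,\ n+2,\ \text{at most }n+1)&\text{if }g=2,\\
(0,\ 1,\ 1)&\text{if }g=3,\\
(0,\ 0,\ 0)&\text{if }g\geq4.
\end{cases}
$$
In each case $\chi(R^\bullet)\leq0$. As $F^\bullet$ is acyclic, we have
$H^0(R^\bullet)=0$ and $H^1(R^\bullet)\cong H^0(V^2_{g,S})=\ker\xi^*=0$. Hence
$\dim H^2(R^\bullet)=\chi(R^\bullet)\leq0$, as required.

Now let $g=1$. Since $\lambda$ vanishes in genus zero, by (2) we must show that the
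classes $\delta_{0,A}$ with $A\subseteq S$ and $|A|\geq2$ are independent on
$\Mb_{0,S\sqcup\{t,t'\}}$. By (3), a relation among them has the form
$\sum c_{ij}r_{ij}$, where $c_{ij}=c_{ji}$. The coefficient of $\delta_{0,A}$ in
this sum is $f(A)=\sum_{i\in A,\,j\notin A}c_{ij}$. It vanishes on singletons, so
$f(A)=-2\sum_{\{i,j\}\subseteq A}c_{ij}$. It also vanishes on sets containing $t$
but not $t'$. Taking $A=\{i,t\}$ and then $A=\{i,j,t\}$ gives $c_{ij}=0$ for all
$i,j\in S$. Thus $f(A)=0$ for every $A\subseteq S$, and the relation is trivial.
\end{proof}

\section{Polynomial classes generated by odd wheels}

In this section graphs have no legs and no vertex weights, and $\partial$ is the
signed sum of the contractions of non-loop edges. An oriented graph with an
automorphism permuting its edges oddly is zero. In particular, parallel edges make
a graph vanish, and so an edge lying in a triangle contributes nothing to
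$\partial$.

Let $\sG$ be Kontsevich's complex of connected loopless graphs with all valences at
least three. Let $\sB$ be the complex of connected bridgeless graphs, with no
condition on valences. It includes the graph $\bullet$ with one vertex and no
edges. By \eqref{eq:zero}, $\sCb^0_{g,0}$ is the genus $g$ part of $\sG\cap\sB$, and
its homology is dual to $W_0H_c^\bullet(\M_g^{ct})$ by Theorem~\ref{thm:zero}.

Our only input is that $[W_h]\neq0$ in $H(\sG)$ for odd $h\geq3$
\cite[\S9]{Wil15}, \cite[Theorem~2.6]{CGP21}. Fix an orientation of each $W_h$.
Wheels have an even number of edges, so this orients every pinched wheel graph. Let
$\Gamma_\mu$ be the \emph{bouquet} of type $\mu$, in which all hubs are identified,
and put $\Gamma_\emptyset=\bullet$.

\subsection{Pinched wheel graphs}
The next lemma and its proof are Bradford's \cite[Proposition~6.7]{Bra26}.

\begin{lemma}\label{lem:slide}
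Every pinched wheel graph $\Gamma$ of type $\mu$ is a cycle in $\sCb^0_{g,0}$, and
is homologous there to $\Gamma_\mu$.
\end{lemma}

\begin{proof}
All edges lie in triangles, so $\partial\Gamma=0$. Fix one of the wheels $W_h$.
Erasing its edges leaves a connected piece $K_u$ at each of its vertices $u$.
Suppose $K_u$ is not a point, and let $e=uv$ be an edge of the wheel. Subdivide $e$
and reattach $K_u$ at the new vertex. Contracting the two halves of $e$ gives, with
opposite signs, $\Gamma$ and the graph with $K_u$ moved to $v$. These two graphs
are homologous provided all other contractions vanish.

If $e$ is a rim edge, all other edges still lie in triangles. We can therefore
gather the pieces on the rim at a single rim vertex $u$. Now let $e$ be the spoke
at $u$. Of the other edges, only the two rim edges at $u$ can fail to lie in a
triangle. Contracting either one leaves a rim of length $h-1$. The reflection of
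this rim fixing $u$ extends to an automorphism that exchanges $(h-1)/2$ pairs of
rim edges and $(h-3)/2$ pairs of spokes, and fixes all other edges. It is odd, so
these terms vanish too. Hence all pieces can be moved to the hub. Treating each
wheel in turn produces $\Gamma_\mu$.
\end{proof}

\subsection{Graph cocycles as derivatives}
For odd $h\geq3$, choose a functional $\phi_h$ on $\sG$ that vanishes on
boundaries, is supported on graphs with $2h$ edges, and has $\phi_h(W_h)=1$. Extend
it to all graphs by discarding isolated vertices and taking the value zero if the
result is not in $\sG$. For $A\subseteq E(\Gamma)$, let $\Gamma|_A$ be the spanning
subgraph with edge set $A$, and let $\Gamma/A$ be obtained by collapsing its
components. Define $D_h\colon\sB\to\sB$ by
$$
D_h(\Gamma,o)=\sum_{A\subseteq E(\Gamma)}\phi_h(\Gamma|_A,o_A)\,(\Gamma/A,o'),
\qquad o=o_A\wedge o'.
$$

\begin{lemma}\label{lem:chain}
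The operator $D_h$ commutes with $\partial$.
\end{lemma}

\begin{proof}
Both $D_h\partial\Gamma$ and $\partial D_h\Gamma$ are sums over an edge $e$ and a
set $A\not\ni e$ of even size. Group the terms by $B=A\cup\{e\}$. The edge $e$ is
not a loop of $\Gamma/A$ exactly when it is a bridge of $\Gamma|_B$. Hence
$$
D_h\partial\Gamma-\partial D_h\Gamma
=\sum_B\phi_h\bigl(\partial(\Gamma|_B)-\partial'(\Gamma|_B)\bigr)\,\Gamma/B,
$$
where $\partial'$ is the signed sum of the deletions of bridges. We show that
$\phi_h(\partial K)=\phi_h(\partial'K)$ for every graph $K$. We may assume that $K$
has no isolated vertices and no parallel edges. We may also assume it has no loop,
since a loop persists in every term.

Suppose $K$ has a univalent vertex, on an edge $e$. This vertex stays univalent in
all terms except $K/e$ and $K\setminus e$, and these two agree up to isolated
vertices.

Otherwise, deleting a bridge leaves at least two components with edges, so
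$\phi_h(\partial'K)=0$. If $K$ has a bivalent vertex, the contractions of its two
edges cancel, and it stays bivalent in all other terms of $\partial K$. If all
valences are at least three, either every term of $\partial K$ is disconnected or
$K$ lies in $\sG$. In each case $\phi_h(\partial K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheels}]
Lemma~\ref{lem:slide} shows that $\Phi$ is well defined. It suffices to prove that
its composite with the map to $H(\sB)$,
$$
\Psi\colon\QQ[W_3,W_5,\ldots]\longrightarrow H(\sB),\qquad
W_{h_1}\cdots W_{h_r}\longmapsto[\Gamma_\mu],\qquad 1\longmapsto[\bullet],
$$
is injective. Note that $\Psi(1)\neq0$, because the only bridgeless graph with one
edge is a loop, whose boundary is zero.

We compute $D_h\Gamma_\mu$. The rim vertices of $\Gamma_\mu$ are trivalent. So a
subgraph with all valences at least three that contains one edge of a wheel
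contains that whole wheel. Thus only sub-bouquets contribute. A bouquet of two or
more wheels is a boundary in $\sG$: detach one wheel and join its hub to the common
hub by a new edge. So $\phi_h$ vanishes on it. The remaining terms contract one
copy of $W_h$, each with coefficient one. By Lemma~\ref{lem:chain}, $D_h$ acts on
$H(\sB)$, and we have shown that
$$
D_h\Psi(p)=\Psi\Bigl(\frac{\partial p}{\partial W_h}\Bigr).
$$
Hence $\ker\Psi$ is closed under all partial derivatives. Every nonzero polynomial
has an iterated derivative that is a nonzero constant. Since $\Psi(1)\neq0$, the
kernel is zero.
\end{proof}

\end{document}
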